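# A short proof of scale-invariant Strichartz estimates on compact semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Zhang's scale-invariant Strichartz estimate on compact semisimple Lie groups, in a strictly larger range of exponents. For a simple group of dimension $d$ and rank $r\ge3$, the range improves from $p>2+\frac4r+\frac4d$ to $p>2+\frac{16}{d+r}$. The proof uses no subdivision of the Weyl alcove, no parabolic subsystems and no Farey dissection. It also gives Zhang's character and eigenfunction bounds, the latter in larger ranges and without Kloosterman sums.

## 1. Introduction

Let $G$ be a compact connected semisimple Lie group of dimension $d$ and rank $r$, with the Killing metric. If its simple factors have dimensions $d_j$ and ranks $r_j$, put
$$
h=\min_j\frac{d_j-r_j}{r_j}\ge 2,\qquad s=\max_j\frac{2d_j}{d_j-r_j}=2+\frac2h,\qquad n=r(h+2).
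$$
Thus $h$ is the smallest Coxeter number of a factor, and $n=d+r$ if $G$ is simple. For a bounded interval $I$ and $p<\infty$, consider the estimate
$$
\|e^{it\Delta}f\|_{L^p(I\times G)}\lesssim\|f\|_{H^{d/2-(d+2)/p}(G)}. \tag{S}
$$

### Previous results

Adapting Bourgain's method for tori [3], Zhang proved (S) for $p\ge2+8/r$ in [11], and extended this to compact symmetric spaces in [12]. The best result I know of is the main theorem of [13].

**Theorem (Zhang [13, Theorem 1.3]).** *If $r\ge2$, then (S) holds for $p>2+\frac{8(s-1)}{sr}$.*

The only proof I know occupies Sections 2–6 and 8–11 of [13]. It subdivides the alcove, expands characters along parabolic subsystems on each piece, and applies Harish-Chandra's integral formula. It then estimates singular integrals on each piece by induction, using a lemma of Stanton and Tomas [8] and the extended Dynkin diagrams. It ends with a dyadic Farey dissection in time.

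### Results of this paper

**Theorem A.** *Estimate (S) holds for $\max\{\frac8r,\ 2+\frac{16}{n}\}<p<\infty$.*

This strictly contains Zhang's theorem for every $G$ of rank $r\ge 2$, simple or not. Indeed $n\ge4r$ and $s>2$, so
$$
\max\Big\{\frac8r,\ 2+\frac{16}n\Big\}\le2+\frac4r<2+\frac{8(s-1)}{sr}.
$$
For $E_8$, for example, the threshold drops from about $2.516$ to $2.0625$. I do not claim that the new range is optimal. For simple $G$, the Gaussian beam example discussed in [13] gives the necessary condition $p\ge2+\frac8{d+r}$.

The other three theorems in the introduction of [13] follow from the same lemmas.

**Theorem B.** *Let $-\Delta\psi=\lambda\psi$ and $N=(1+\lambda)^{1/2}$.*

*(a) If $G$ is simple and $\psi$ is an irreducible character, then $\|\psi\|_p\lesssim N^{\frac{d-r}2-\frac dp}$ for $p>\frac{2d}{d-r}$, and $\|\psi\|_p\lesssim1$ for $p<\frac{2d}{d-r}$.*

*(b) If $G$ is simple and $\psi$ is a joint eigenfunction of the bi-invariant differential operators, then*
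$$
\|\psi\|_p\lesssim\|\psi\|_2\cdot
\begin{cases}
N^{\frac{d-r}2-\frac dp}, & p>\frac{2(d+r)}{d-r},\\[2pt]
N^{\frac{d-r}2(\frac12-\frac1p)}, & 2\le p<\frac{2(d+r)}{d-r}.
\end{cases}
$$

*(c) If $r\ge5$ and $1-\frac2p>\frac8n$, then $\|\psi\|_p\lesssim N^{\frac{d-2}2-\frac dp}\|\psi\|_2$. If $r=4$, the same holds with an extra factor $(\log 2N)^{1/2}$.*

Part (a) is [13, Theorem 1.1(i)]. Part (b) improves [13, Theorem 1.1(ii)], which requires $p>\frac{4d}{d-r}$. It gives Marshall's sharp exponents [7] on compact simple groups without his regularity assumption on the spectral parameter.

Part (c) improves [13, Theorems 1.6 and 1.7]. Both require at least $1-\frac2p>\frac{4(s-1)}{s(r+1)}$. This threshold exceeds $\frac8n$, because $\frac{4(r+1)}r\le5<\frac{(h+2)^2}{h+1}$ for $r\ge4$.

### Method and credit

The proof transfers a bound on the maximal torus to an operator bound on $G$ (Proposition 3). Two observations replace the analysis on the alcove.

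1. Negative powers of the regularized Weyl denominator can be integrated by one application of Hölder's inequality (Lemma 1).
2. After an imaginary shift of size $1/N$, the Weyl denominator has no zeros. One divides by it there and returns to the real torus by the maximum principle (Lemma 2).

The resulting fixed-time estimate is strong enough that Young's inequality in time finishes the proof.

Several ingredients have precedents. Lemma 1 is a toral form of the geometric Brascamp–Lieb inequality of Ball, and its Cauchy–Binet weights are familiar from Barthe's work [2]. Identity (6) is classical in multiplier theory on compact groups; compare [10]. Harris, Hou and Huang [5], following [1], interpolate analytically on the Abel transform side according to the size of the Weyl discriminant, for regular parameters in noncompact type. Our analytic family is of the same kind, but needs no stationary phase analysis. Bounding a theta sum by a lattice point count, as in Lemma 4, is a standard idea; see [4]. Pointwise character bounds finer than the one in Section 7 were proved by Li and Zhang [6], using parabolic double cosets and induction on the rank. None of these results is assumed below.

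## 2. Notation and standard tools

Passing to a finite cover, we assume that $G$ is simply connected. Haar measures have mass one. Implicit constants may depend on $G$, $I$ and the exponents, but never on the parameter $N\ge1$.

Let $T$ be a maximal torus, and identify its Lie algebra $\mathfrak t$ with $\mathfrak t^*$. Let $W$ be the Weyl group, $\Sigma\supset\Sigma^+$ the roots and positive roots, and $\rho$ half the sum of the positive roots. Put $m=|\Sigma^+|$, so $d=r+2m$.

Let $\Lambda$ be the weight lattice and $\Lambda^*$ its dual lattice. Then $T=\mathfrak t/2\pi\Lambda^*$, with characters $e_\nu(H)=e^{i\langle\nu,H\rangle}$ for $\nu\in\Lambda$. The Gram matrix of $\Lambda$ is rational, so we can fix an integer $D\ge1$ such that
$$
D\langle\Lambda,\Lambda\rangle\subset\mathbb Z,\qquad D\Lambda^*\subset\Lambda .
$$
Time will run over the circle $\mathbb S=\mathbb R/2\pi D\mathbb Z$.

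Let $\Lambda^+$ be the set of strictly dominant weights, and put
$$
\delta=e_\rho\prod_{\alpha\in\Sigma^+}(1-e_{-\alpha}),\qquad J(\nu)=\prod_{\alpha\in\Sigma^+}\frac{\langle\alpha,\nu\rangle}{\langle\alpha,\rho\rangle}.
$$
By Weyl's formulas, the representation of highest weight $\mu-\rho$, for $\mu\in\Lambda^+$, has dimension $J(\mu)$ and character
$$
\chi_\mu=\delta^{-1}\sum_{\sigma\in W}\det(\sigma)\,e_{\sigma\mu}.
$$
Also $\int_GF=|W|^{-1}\int_TF|\delta|^2$ for class functions $F$. The operators $P_\mu f=f*(J(\mu)\chi_\mu)$ are mutually orthogonal projections with sum $1$. Their ranges are the joint eigenspaces of the bi-invariant differential operators, and $-\Delta P_\mu=(|\mu|^2-|\rho|^2)P_\mu$.

Besides the Riesz–Thorin theorem, we use two textbook results of harmonic analysis.

**Stein interpolation [9].** Let $a>0$. Let $S_z$ be operators such that, for simple functions $f,g$, the function $\langle S_zf,g\rangle$ is entire and is $O(e^{C|\operatorname{Im}z|})$ on $-a\le\operatorname{Re}z\le1$. Suppose that
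$$
\|S_z\|_{2\to2}\le A_0e^{C|\operatorname{Im}z|}\ \ (\operatorname{Re}z=-a),\qquad
\|S_z\|_{1\to\infty}\le A_1e^{C|\operatorname{Im}z|}\ \ (\operatorname{Re}z=1).
$$
Then $\|S_0\|_{q'\to q}\lesssim_{a,C}A_0^{2/q}A_1^{1-2/q}$, where $q=2+2a$.

**Littlewood–Paley inequality [14, Chapter XV].** Let $u_j$, $j\ge0$, be finitely many trigonometric polynomials on $\mathbb S$. Suppose that the frequencies of $u_j$ have absolute value in $(4^{j-1},4^j]$, or in $[0,1]$ if $j=0$. Then $\|\sum u_j\|_p\lesssim\|(\sum|u_j|^2)^{1/2}\|_p$ for $1<p<\infty$.

## 3. The regularized Weyl denominator

For $X\in T$ define
$$
w(X)=\prod_{\alpha\in\Sigma^+}\Big(\frac1N+\Big|\sin\frac{\langle\alpha,X\rangle}2\Big|\Big).
$$
Clearly $w\ge N^{-m}$ and $|\delta|\lesssim w$. Also $w(X')\asymp w(X)$ when $|X-X'|\le1/N$.

**Lemma 1.** *If $a>2/h$, then $\int_Tw^{-a}\lesssim N^{ma-r}$. If $G$ is simple and $0\le a<2/h$, then $\int_Tw^{-a}\lesssim1$.*

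*Proof.* The integral is a product over the simple factors, so assume that $G$ is simple. Put $\kappa=r/m=2/h$ and $v_\alpha=\sqrt\kappa\,\alpha/|\alpha|$. The symmetric operator $\sum_{\alpha\in\Sigma^+}v_\alpha\otimes v_\alpha$ commutes with $W$, which acts irreducibly on $\mathfrak t$. Its trace is $r$, so it is the identity.

For each $r$-element subset $B\subset\Sigma^+$, let $c_B=\det(v_\alpha:\alpha\in B)^2$. The Cauchy–Binet formula gives
$$
\sum_Bc_B=\det(\mathrm{Id})=1,\qquad\sum_{B\not\ni\alpha}c_B=\det(\mathrm{Id}-v_\alpha\otimes v_\alpha)=1-\kappa .
$$
Hence $\sum_{B\ni\alpha}c_B=\kappa$ for every $\alpha\in\Sigma^+$. With $g(x)=(N^{-1}+|\sin\frac x2|)^{-a/\kappa}$, this gives
$$
w(X)^{-a}=\prod_B\Big(\prod_{\alpha\in B}g(\langle\alpha,X\rangle)\Big)^{c_B}.
$$
If $c_B>0$, then $B$ is a basis of $\mathfrak t$. So $X\mapsto(\langle\alpha,X\rangle)_{\alpha\in B}$ is a surjective homomorphism $T\to(\mathbb R/2\pi\mathbb Z)^r$, and it preserves Haar measure. Hölder's inequality with exponents $1/c_B$ now yields
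$$
\int_Tw^{-a}\le\Big(\frac1{2\pi}\int_0^{2\pi}g(x)\,dx\Big)^r.
$$
The last integral is $O(N^{a/\kappa-1})$ if $a>\kappa$, and $O(1)$ if $a<\kappa$. ∎

Next we pass to the complex torus. Fix $0<\eta\le1$ with $\eta|\alpha|\le\frac12$ for all roots $\alpha$, and put
$$
\Omega=\{X+iY:\ X\in T,\ Y\in\mathfrak t,\ |Y|<\eta/N\},\qquad Y_0=\frac{\eta}{2N}\,\frac{\rho}{|\rho|}.
$$
For real $x,y$ with $|y|\le2$,
$$
|1-e^{ix-y}|^2=(1-e^{-y})^2+4e^{-y}\sin^2\tfrac x2\asymp y^2+\sin^2\tfrac x2. \tag{1}
$$

On $\Omega$, the function $1-e^{-1/N}e_\alpha$ has the form $1-e^{ix-y}$ with $x=\langle\alpha,X\rangle$ and $\frac1{2N}\le y\le\frac3{2N}$. In particular its real part is positive. Using the principal logarithm, define for $z\in\mathbb C$
$$
\omega^z=\exp\Big(\frac z2\sum_{\alpha\in\Sigma}\operatorname{Log}(1-e^{-1/N}e_\alpha)\Big),\qquad\omega=\omega^1 .
$$
These functions are holomorphic and $W$-invariant on $\Omega$. Each logarithm has imaginary part in $(-\frac\pi2,\frac\pi2)$. So (1) gives, for $\operatorname{Re}z$ in a bounded set,
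$$
|\omega(X+iY)|\asymp w(X),\qquad|\omega^z(X+iY)|\lesssim e^{C|\operatorname{Im}z|}\,w(X)^{\operatorname{Re}z}. \tag{2}
$$

**Lemma 2.** *If $K$ is holomorphic on $\Omega$, then*
$$
\sup_T|K|\lesssim\max_\pm\,\sup_{X\in T}\frac{|(\delta K)(X\pm iY_0)|}{w(X)}.
$$

*Proof.* Since $\rho$ is regular, $|\langle\alpha,Y_0\rangle|\asymp1/N$ for every root $\alpha$. Hence $|\delta(X\pm iY_0)|\asymp w(X)$ by (1). The right side is therefore comparable to the supremum of $|K|$ on $T\pm iY_0$.

For fixed $X$, the function $\zeta\mapsto K(X+\zeta Y_0)$ is holomorphic on the strip $|\operatorname{Im}\zeta|\le1$, and it is bounded there because $T$ is compact. By the three lines theorem, $|K(X)|$ is at most that supremum. ∎

## 4. Transference from the torus

Let $k=\sum_{\nu\in\Lambda}\hat k(\nu)e_\nu$ be bounded, holomorphic and $W$-invariant on $\Omega$. Define an operator on $L^2(G)$ by
$$
\operatorname{Op}(k)=\sum_{\mu\in\Lambda^+}\hat k(\mu)P_\mu .
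$$

**Proposition 3.** *For $2<q<\infty$,*
$$
\|\operatorname{Op}(k)\|_{q'\to q}\lesssim N^{m(1-2/q)}\Big(\int_Tw^{1-q/2}\Big)^{2/q}\sup_\Omega|k|. \tag{3}
$$
*For $2+4/h<q\le\infty$,*
$$
\|\operatorname{Op}(k)\|_{q'\to q}\lesssim N^{d(1-2/q)-r}\sup_\Omega|k|. \tag{4}
$$

*Proof.* We first show that every such $k$ satisfies
$$
\|\operatorname{Op}(k)\|_{2\to2}\le\int_T|k|,\qquad
\|\operatorname{Op}(k)\|_{1\to\infty}\lesssim N^m\sup_{X+iY\in\Omega}\frac{|k(X+iY)|}{w(X)}. \tag{5}
$$
The first bound holds because $|\hat k(\mu)|\le\int_T|k|$.

For the second, note that $\operatorname{Op}(k)$ is convolution with the class function $K=\sum_{\mu\in\Lambda^+}\hat k(\mu)J(\mu)\chi_\mu$. Shifting the contour gives $|\hat k(\mu)|\le e^{-\eta|\mu|/N}\sup_\Omega|k|$. The weights occurring in $\chi_\mu$ have length at most $|\mu|$, so $|\chi_\mu(X+iY)|\le J(\mu)e^{|\mu||Y|}$. Thus the series for $K$ converges uniformly on $G$ and defines a holomorphic function on $\Omega$.

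We have $J(\sigma\nu)=\det(\sigma)J(\nu)$ for $\sigma\in W$, and $J$ vanishes at the weights outside $W\Lambda^+$. So the character formula gives
$$
\delta K=\sum_{\nu\in\Lambda}J(\nu)\hat k(\nu)e_\nu=J(-i\nabla)k. \tag{6}
$$
Let $A$ be the supremum in (5). On a polydisc of radius $c/N$ about $X\pm iY_0$, with $c$ a small constant, we have $|k|\lesssim Aw(X)$. Since $J$ has degree $m$, Cauchy's estimates give
$$
|(\delta K)(X\pm iY_0)|\lesssim N^mA\,w(X).
$$
By Lemma 2, $\sup_G|K|=\sup_T|K|\lesssim N^mA$. This proves (5).

Now normalize $\sup_\Omega|k|=1$, write $q=2+2a$, and put $S_z=\operatorname{Op}(k\omega^z)$. By (2) and (5),
$$
\|S_z\|_{2\to2}\lesssim e^{C|\operatorname{Im}z|}\int_Tw^{\operatorname{Re}z}\quad(-a\le\operatorname{Re}z\le1),
$$
$$
\|S_z\|_{1\to\infty}\lesssim e^{C|\operatorname{Im}z|}N^m\quad(\operatorname{Re}z=1).
$$
The function $\langle S_zf,g\rangle=\sum_\mu\widehat{k\omega^z}(\mu)\langle P_\mu f,g\rangle$ is entire, since $\sum_\mu|\langle P_\mu f,g\rangle|\le\|f\|_2\|g\|_2$. As $S_0=\operatorname{Op}(k)$, Stein interpolation gives (3).

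If $2+4/h<q<\infty$, then $a>2/h$. Lemma 1 turns (3) into (4), because
$$
m\Big(1-\frac2q\Big)+\frac2q(ma-r)=d\Big(1-\frac2q\Big)-r .
$$
For $q=\infty$, (4) follows from (5) and $w\ge N^{-m}$. ∎

## 5. The Schrödinger kernel of the torus

For $t\in\mathbb S$, consider the entire $W$-invariant function
$$
\Theta_t=\sum_{\nu\in\Lambda}e^{-(N^{-2}+it)|\nu|^2}e_\nu .
$$

**Lemma 4.** *There is a measurable function $Q:\mathbb S\to[1,2N]$ such that*
$$
\sup_\Omega|\Theta_t|\lesssim N^rQ(t)^{-r/2},\qquad
\int_{\mathbb S}Q^{-\beta}\lesssim
\begin{cases}
N^{-2},&\beta>2,\\
N^{-2}\log 2N,&\beta=2.
\end{cases}
$$

*Proof.* Put $\tau=Dt/\pi$. The planar lattice
$$
\Gamma_t=\{(j/N,\ N(j\tau-l)):\ j,l\in\mathbb Z\}
$$
has covolume one. Let $\varepsilon$ be the length of its shortest nonzero vector, and set $Q(t)=N\varepsilon$. Then $\varepsilon\ge1/N$ by inspection, and $\varepsilon\le2$ by Minkowski's theorem.

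*The pointwise bound.* Let $X+iY\in\Omega$ and $b=-N^2Y/2$. The $\nu$-th term of $\Theta_t(X+iY)$ has modulus $e^{|b|^2/N^2}e^{-|\nu-b|^2/N^2}$, and $|b|\le N$. Expand $|\Theta_t|^2$ as a sum over pairs $(\nu+\xi,\nu)$, and apply Poisson summation in $\nu$:
$$
\begin{aligned}
|\Theta_t(X+iY)|^2
&\lesssim\sum_{\xi\in\Lambda}e^{-|\xi|^2/(2N^2)}\Big|\sum_{\nu\in\Lambda}e^{-2|\nu-b+\xi/2|^2/N^2}e^{-2it\langle\nu,\xi\rangle}\Big|\\
&\lesssim N^r\sum_{\xi\in\Lambda}\ \sum_{\xi'\in\Lambda^*}e^{-|\xi|^2/(2N^2)}\,e^{-N^2|t\xi-\pi\xi'|^2/2}.
\end{aligned}
$$
Enlarge $\Lambda^*$ to $D^{-1}\Lambda$, and use coordinates with respect to a basis of $\Lambda$. The squared norm is at least a constant times the sum of the squared coordinates. After this replacement the sum factors, so for some $c>0$,
$$
|\Theta_t(X+iY)|^2\lesssim N^r\Big(\sum_{v\in\Gamma_t}e^{-c|v|^2}\Big)^r.
$$
The lattice $\Gamma_t$ lies on lines parallel to a shortest vector. These lines are $1/\varepsilon$ apart, and the lattice points on each are $\varepsilon$ apart. Hence the last sum is $\lesssim(1+\varepsilon)(1+1/\varepsilon)\lesssim N/Q(t)$. This proves the first bound.

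*The integral.* If $Q(t)<R\le N$, then $|j\tau-l|<R/N^2$ for some integers $j,l$ with $1\le j<R$. For each $j$, such an $l$ exists only for a set of $t\in\mathbb S$ of measure at most $2R/N^2$. Thus
$$
|\{t\in\mathbb S:Q(t)<R\}|\le2R^2/N^2 .
$$
For $R>N$ this inequality is trivial. Therefore $\int_{\mathbb S}Q^{-\beta}\lesssim N^{-2}\sum_RR^{2-\beta}$, where $R$ runs over the powers of two in $[1,2N]$. ∎

## 6. Proof of Theorem A

Put
$$
U(t)=\operatorname{Op}(\Theta_t)=\sum_{\mu\in\Lambda^+}e^{-(N^{-2}+it)|\mu|^2}P_\mu .
$$

**A fixed-time estimate.** Let $2<p\le\infty$, and suppose that
$$
0<\theta\le1,\qquad\theta<\frac{h+2}2\Big(1-\frac2p\Big). \tag{7}
$$
We claim that
$$
\|U(t)\|_{p'\to p}\lesssim N^{d(1-2/p)}Q(t)^{-r\theta/2}. \tag{8}
$$
Since $Q\ge1$, we may increase $\theta$ subject to (7), and so assume $\theta\ge1-2/p$. Define $q$ by $\theta(1-2/q)=1-2/p$. Then (7) gives $2+4/h<q\le\infty$. By (4) and Lemma 4,
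$$
\|U(t)\|_{q'\to q}\lesssim N^{d(1-2/q)}Q(t)^{-r/2}.
$$
Riesz–Thorin interpolation with $\|U(t)\|_{2\to2}\le1$ gives (8).

**Integration in time.** Let $p$ be as in Theorem A, and put $\gamma=\frac d2-\frac{d+2}p$. The conditions $p>8/r$ and $p>2+16/n$ say exactly that
$$
\frac8{rp}<1\qquad\text{and}\qquad\frac8{rp}<\frac{h+2}2\Big(1-\frac2p\Big).
$$
So we can choose $\theta$ satisfying (7) with $r\theta p/4>2$. Define
$$
Vf(t)=\sum_{\mu\in\Lambda^+}e^{-|\mu|^2/(2N^2)}e^{-it|\mu|^2}P_\mu f .
$$
Then $VV^*F(t)=\int_{\mathbb S}U(t-t')F(t')\,dt'$. By (8), Young's inequality on $\mathbb S$ and Lemma 4,
$$
\|VV^*\|_{L^{p'}(\mathbb S\times G)\to L^p(\mathbb S\times G)}\lesssim N^{d(1-2/p)}\Big(\int_{\mathbb S}Q^{-r\theta p/4}\Big)^{2/p}\lesssim N^{2\gamma}.
$$
Hence $\|Vf\|_{L^p(\mathbb S\times G)}\lesssim N^\gamma\|f\|_2$.

**Summation over frequencies.** By density, assume that only finitely many $P_\mu f$ are nonzero. Let $f_j$ be the part of $f$ with $2^{j-1}<|\mu|\le2^j$, or with $|\mu|\le1$ if $j=0$. Put $u_j(t)=\sum_\mu e^{-it|\mu|^2}P_\mu f_j$.

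Taking $N=2^j$, we have $u_j=Vg_j$ with $\|g_j\|_2\le e^{1/2}\|f_j\|_2$. Apply the Littlewood–Paley inequality in $t$ at each point of $G$, and then the triangle inequality in $L^{p/2}(\mathbb S\times G)$:
$$
\Big\|\sum_ju_j\Big\|_{L^p(\mathbb S\times G)}^2\lesssim\sum_j\|u_j\|_{L^p(\mathbb S\times G)}^2\lesssim\sum_j2^{2j\gamma}\|f_j\|_2^2\asymp\|f\|_{H^\gamma}^2 .
$$
Finally, $e^{it\Delta}f=e^{it|\rho|^2}\sum_ju_j(t)$, and $I$ is covered by finitely many periods. This proves (S). ∎

## 7. Proof of Theorem B

Here $N^2=1+\lambda$. Every $\mu$ with $P_\mu\psi\neq0$ satisfies $|\mu|^2=\lambda+|\rho|^2\lesssim N^2$. Hence $|e_{\sigma\mu}|\lesssim1$ on $\Omega$ for all $\sigma\in W$.

**(a)** By the character formula, $|\delta\chi_\mu|\lesssim1$ on $\Omega$. Applying Lemma 2 to $K=\omega\chi_\mu$ and using (2), we get
$$
|\chi_\mu|\lesssim 1/w\quad\text{on }T.
$$
This settles $p=\infty$. For $2\le p<\infty$, Weyl's integration formula gives $\|\chi_\mu\|_p^p\lesssim\int_Tw^{2-p}$. By Lemma 1, this is $O(N^{mp-d})$ for $p>2+\frac2h=\frac{2d}{d-r}$, and $O(1)$ for $2\le p<\frac{2d}{d-r}$. For $p<2$, use $\|\chi_\mu\|_p\le\|\chi_\mu\|_2=1$.

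**(b)** We have $\psi=P_\mu\psi$ for a single $\mu$. Moreover $P_\mu=\operatorname{Op}(k)$ with $k=\sum_{\sigma\in W}e_{\sigma\mu}$, and $\sup_\Omega|k|\lesssim1$. Also $\|P_\mu\|_{2\to p}^2=\|P_\mu\|_{p'\to p}$.

For $p>2+\frac4h=\frac{2(d+r)}{d-r}$, estimate (4) bounds this norm by $CN^{d-r-2d/p}$. For $2<p<2+\frac4h$, estimate (3) and Lemma 1 bound it by $CN^{m(1-2/p)}$. The case $p=2$ is trivial.

**(c)** Let $\Pi$ be the orthogonal projection onto the $\lambda$-eigenspace, and put $E=\lambda+|\rho|^2$. Then
$$
\Pi=e^{E/N^2}\int_{\mathbb S}e^{itE}\,U(t)\,dt .
$$
For $\theta$ satisfying (7), estimate (8) therefore gives
$$
\|\Pi\|_{2\to p}^2=\|\Pi\|_{p'\to p}\lesssim N^{d(1-2/p)}\int_{\mathbb S}Q^{-r\theta/2}.
$$
The hypothesis $1-\frac2p>\frac8n$ says that $\frac4r<\frac{h+2}2(1-\frac2p)$. If $r\ge5$, we may thus choose $\theta>4/r$, and the integral is $O(N^{-2})$ by Lemma 4. If $r=4$, we may choose $\theta=1$, and the integral is $O(N^{-2}\log 2N)$. ∎
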